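\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^N}
\newcommand{\F}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The critical exponent for stationary viscous Hamilton--Jacobi equations with data bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
We study the equation
$$\la u-\Delta u+|\nabla u|^q=f,\qquad q>1,$$
in dimension $N\ge3$. Its theory for unbounded data is governed by the scaling exponent $N/q'$. We show that this exponent only constrains the negative part of $f$. For $f\ge0$ and $1<m<\infty$, a bound on $f$ in $L^m$ gives a bound on $D^2u$ and $|\nabla u|^q$ in $L^m$ if and only if
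$$m>\frac{N-1}{qq'}\,.$$
In particular there is no restriction on $m$ when $N\le5$. In the same range the equation has a strong solution which lies above all subsolutions, whatever the growth $q$ and the size of $f$. If $N<1+q+q'$, we also bound $|\nabla u|^q$ pointwise by a maximal function, and we solve the equation for $L^1$ data bounded from below.
\end{small}

\vskip1em
\noindent{\bf MSC}: {\bf 35J60} (35F21, 35B45, 35B65, 35R05).

\vskip1em
\noindent{\it Running head: Hamilton--Jacobi equations with data bounded from below}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq}
\la u-\Delta u+H(\nabla u)=f(x)
\end{equation}
in dimension $N\ge3$, where $\la\ge0$, $H$ is convex and superlinear, and $f$ is unbounded. In stochastic control, $u$ is a value function and $f$ is a running cost. Our model is
\begin{equation}\label{model}
\la u-\Delta u+|\nabla u|^q=f(x)\quad\hbox{in }\T=\R^N/\mathbb Z^N,
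\end{equation}
with $\la>0$ and $q>1$. We write $q'=q/(q-1)$, so that $qq'=q+q'$. We ask how much summability of $f$ is needed to solve \eqref{model}, and to have each term of the equation as summable as $f$.

The usual answer is $f\in L^{N/q'}$, because this norm is invariant under the scaling of the equation. For $q<2$ it is the assumption under which Grenon, Murat and Porretta \cite{GMP} proved existence and Barles and Porretta \cite{BP} proved uniqueness in an optimal class. Both papers treat Dirichlet problems with measurable coefficients. For all $q>1$, following his work on Lipschitz solutions \cite{L1,L2}, P.-L.~Lions conjectured the {\sl maximal regularity} property
\begin{equation}\label{MR}
\|f\|_{L^m}\le K\quad\Longrightarrow\quad\|D^2u\|_{L^m}+\||\nabla u|^q\|_{L^m}\le C(K)
\end{equation}
for regular solutions and $m>\max\{1,N/q'\}$. This was proved by Cirant and Goffi \cite{CG} when also $m>2$. See \cite{G1} for $q<2$, and \cite{CV} for local estimates when $q>2$. The endpoint $m=N/q'$ holds for equi-integrable families of data \cite{G1,CGL,K}. A recent survey is \cite{G2}.

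Property \eqref{MR} is false for $1<m\le N/q'$. The obstruction is the same function that rules out uniqueness of general weak solutions in \cite{BP}: when $q'<N$,
\begin{equation}\label{well}
\hbox{the radial function with}\quad u'(r)=\Big(\frac{N-q'}r\Big)^{\frac1{q-1}}\quad\hbox{solves}\quad-\Delta u+|\nabla u|^q=0\ \hbox{ in }\mathcal D'(\R^N).
\end{equation}
Smoothing it near the origin contradicts \eqref{MR}, see \cite{CG}. Below $N/q'$, weak solutions are available for $q\le2$ under sign conditions (see for instance \cite{BG}), and for data which are small in a capacitary sense \cite{HMV}. We know of no general existence result in this range when $q>2$.

Now, the function \eqref{well} has a sharp minimum, and smoothing it makes $f$ very negative. Running costs, and in particular the local couplings of mean field games, are typically bounded from below. Our main result finds the exact range of \eqref{MR} for such data. Set
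$$m_*=\frac{N-1}{qq'}\,.$$

\begin{theo}\label{main}
Let $q>1$, $\la>0$ and $1<m<\infty$.

(i) If $m>m_*$, every solution $u\in C^2(\T)$ of \eqref{model} with $f\ge0$ satisfies
$$\|D^2u\|_{L^m}+\||\nabla u|^q\|_{L^m}\le C\,(1+\|f\|_{L^m}),\qquad C=C(N,q,m,\la).$$

(ii) If $m\le m_*$, there are solutions $u_n\in C^2(\T)$ of \eqref{model}, with data $f_n\ge0$ bounded in $L^m$, such that $\||\nabla u_n|^q\|_{L^m}\to\infty$.
\end{theo}

Note that $m_*$ is smaller than $N/q'$ by a factor larger than $q$. Since $qq'\ge4$, in dimension $N\le5$ the estimate holds for every $q>1$ and every $m>1$. The sign condition can be weakened to $f^-\in L^{N/q'}$, and this leads to the following existence result. Solutions and subsolutions in $W^{1,q}$ are understood in the sense of distributions.

\begin{theo}\label{exist}
Let $q>1$, $\la>0$, and assume that

(i) either $\max\{1,m_*\}<m<\infty$, $f\in L^m(\T)$ and $f^-\in L^{N/q'}(\T)$,

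(ii) or $N<1+q+q'$, $f\in L^1(\T)$ and $f^-\in L^\infty(\T)$.

\noindent Then \eqref{model} has exactly one solution $u\in W^{1,q}(\T)$ such that $v\le u$ for every subsolution $v\in W^{1,q}(\T)$. In case (i), $u\in W^{2,m}(\T)$ and $|\nabla u|^q\in L^m(\T)$.
\end{theo}

The exponent $m_*$ has a simple heuristic explanation. If $f\ge0$ and $\la=0$, a regular solution has no strict local minimum. It can resemble the well \eqref{well} only if a thin channel drains the bottom of the well. In a channel of width $\delta$, the inequality $\Delta u\le|\nabla u|^q$ forces the floor to descend with slope at least of order $\delta^{1-q'}$. After a unit length the walls have slope $\delta^{-q'}$, so they contribute $\delta^{N-1-qq'm}$ to $\int|\nabla u|^{qm}$. Thin channels are thus forbidden above $m_*$ and cost nothing below it.

In Section 2 we prove Theorem \ref{main}(i) and Theorem \ref{exist} for general convex $H$ with $q$-growth. They follow from a local estimate, which also contains Lions' conjecture and its endpoint, and from a pointwise gradient bound in low dimension. Section 3 contains the construction for Theorem \ref{main}(ii), including the value $m=m_*$, and some remarks on uniqueness.

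\section{The case $m>\frac{N-1}{qq'}$: maximal regularity}

Throughout this section we consider \eqref{eq} and assume that
\begin{equation}\label{H}
H\hbox{ is convex,}\qquad \Lambda^{-1}|\xi|^q\le H(\xi)\le\Lambda|\xi|^q .
\end{equation}
Then $|H(\xi)-H(\eta)|\le C(|\xi|+|\eta|)^{q-1}|\xi-\eta|$. The change
\begin{equation}\label{scal}
u\to r^{q'-2}u(x_0+r\,\cdot),\quad f\to r^{q'}f(x_0+r\,\cdot),\quad\la\to r^2\la,\quad H\to r^{q'}H(r^{1-q'}\cdot)
\end{equation}
preserves \eqref{eq} and \eqref{H}. Testing with the $q'$-th power of a cutoff function shows that every subsolution satisfies
\begin{equation}\label{cacc}
\fint_{B_r}|\nabla u|^q\le C\fint_{B_{2r}}(f-\la u)^++Cr^{-q'} .
\end{equation}
We denote by $\Gamma$ the fundamental solution of $-\Delta$. We set $M_\rho g(x)=\sup_{0<r\le\rho}\fint_{B_r(x)}|g|$ and $M=M_\infty$. Finally, we fix an exponent $s$ with
$$1<s<\infty,\qquad s\ge N/q' .$$

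As in \cite{CV}, the proof is by blow-up and a Liouville theorem. The difficulty below $N/q'$ is that the limit could be a singular solution like \eqref{well}. We exclude this by proving that the limit is a viscosity solution, and for this we need a local bound from below for supersolutions. We state the bound for $w=-u$, that is, for $C^2$ functions satisfying
\begin{equation}\label{sub}
-\Delta w\le A|\nabla w|^q\quad\hbox{in }\{w>0\}.
\end{equation}
The first step is a growth lemma in the manner of Landis \cite{La}.

\begin{lem}\label{growth}
There are $\theta=\theta(N)>0$ and $c=c(q,A)>0$ with the following property. Let $w\in C^2(\overline B_\delta(x_0))$ satisfy \eqref{sub}, and let $0<h\le\min\{w(x_0),c\,\delta^{2-q'}\}$. If the set $G=\{x\in B_\delta(x_0):w(x)>w(x_0)-h\}$ has measure at most $\theta\delta^N$, then $\max_{\overline B_\delta(x_0)}w\ge w(x_0)+h/2$.
\end{lem}

\begin{proof}
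By \eqref{scal} we may take $x_0=0$ and $\delta=1$. Let $\zeta=(2N+1)\,\Gamma*\one_G$. If $\theta$ is small, then $0\le\zeta\le\frac12$ and $|\nabla\zeta|\le1$. The function $\psi=|x|^2+\zeta$ is smooth in the open set $G$, where $-\Delta\psi=1$. Let $y$ be a maximum point of $w-h\psi$ in $\overline B_1$. Then
$$w(y)\ge w(0)+h\big(|y|^2-\tfrac12\big).$$
If $|y|<1$, it follows that $y\in G$ and $w(y)>0$. Hence $h\le-\Delta w(y)\le A(3h)^q$, which is false for small $c$. So $|y|=1$, and the claim follows.
\end{proof}

The next lemma is where $m_*$ enters. The iteration over dyadic levels follows Domar's argument for subharmonic functions \cite{Do}. The use of Sobolev's inequality on spheres to gain one dimension is in the spirit of \cite{BS}. From now on $p$ denotes an exponent with
\begin{equation}\label{p}
p\ge1,\qquad p>\frac{N-1}{q'}\,.
\end{equation}

\begin{lem}\label{domar}
Let $w\in C^2(\overline B_1)$ satisfy \eqref{sub}. Assume that either $\|w^+\|_{W^{1,p}(B_1)}\le E$ or $w\le E$. Then
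$$\max_{\overline B_{1/2}}w\le C\,\|w^+\|_{W^{1,1}(B_1)},\qquad C=C(N,q,p,A,E).$$
\end{lem}

\begin{proof}
Lowering $p$, we may assume that $p<N-1$. Let $\mu(r)=\max_{\overline B_r}w$. When it is positive, this maximum is attained on $\partial B_r$, by the maximum principle.

Suppose that $\frac12\le a<b\le1$ and $0<2k\le\mu(a)\le\mu(b)\le4k$. We claim that, for $t\in\{1,p\}$ and every $\delta>0$,
\begin{equation}\label{step}
b-a\le C\Big(\delta+k\,\delta^{q'-1}+k^{-t}\delta^{t+1-N}\|w^+\|^t_{W^{1,t}(B_1)}\Big).
\end{equation}
Let $J$ be the integer part of $(b-a)/(2\delta)$. For $1\le j\le J$ put $r_j=a+(2j-1)\delta$, and choose $x_j\in\partial B_{r_j}$ with $w(x_j)=\mu(r_j)$. Let $h=\min\{k,c\,\delta^{2-q'}\}$ and $G_j=\{w>k\}\cap B_\delta(x_j)$.

If $|G_j|\le\theta\delta^N$, Lemma \ref{growth} gives $\mu(r_j+\delta)\ge\mu(r_j)+h/2$. This can happen for at most $4k/h\le C(1+k\delta^{q'-2})$ indices.

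For any other index, let $\sigma(r)$ be the area of $G_j\cap\partial B_r$. Since $\sigma(r)\le C\delta^{N-1}$, Sobolev's inequality on $\partial B_r$ gives
$$k^t\delta^{-t}\sigma(r)\le Ck^t\sigma(r)^{1-\frac t{N-1}}\le C\int_{\partial B_r}\big(|\nabla w^+|^t+(w^+)^t\big).$$
We integrate over $|r-r_j|<\delta$. The left side becomes at least $\theta k^t\delta^{N-t}$, and these shells are disjoint. So there are at most $Ck^{-t}\delta^{t-N}\|w^+\|^t_{W^{1,t}}$ such indices. Since $b-a\le2\delta(J+1)$, \eqref{step} follows.

Let now $e=\|w^+\|_{W^{1,1}}>0$, and suppose that $k_0:=\mu(\frac12)/2\ge Le$, with $L$ to be chosen. Set
$$k_i=2^ik_0,\qquad a_0=\tfrac12,\qquad a_{i+1}=\sup\{r\le1:\mu(r)\le4k_i\}.$$
Since $w$ is bounded, $\sum_i(a_{i+1}-a_i)=\frac12$. Whenever $a_i<1$ we have $\mu(a_i)=2k_i$, so \eqref{step} applies to $[a_i,a_{i+1}]$ with $k=k_i$.

By \eqref{p} there is $\gamma>0$ such that $\gamma(q'-1)>1$ and $\gamma(N-1-p)<p$. Under the first assumption, take $t=p$ and $\delta=k_i^{-\gamma}$. All three terms in \eqref{step} are then bounded by negative powers of $k_i$. Hence there is $K$, depending only on $N,q,p,A,E$, such that the indices with $k_i\ge K$ contribute at most $\frac18$ to the sum. Under the second assumption the same is trivially true with $K=E$.

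For $k_i<K$ take $t=1$ and $\delta=(e/k_i)^{1/(N-1)}\le(2^iL)^{-1/(N-1)}$. We get $a_{i+1}-a_i\le C(2\delta+K\delta^{q'-1})$. For large $L$ these indices also contribute at most $\frac18$, a contradiction.
\end{proof}

We use this lemma to identify $L^1$ limits with the half-relaxed limits of Barles and Perthame \cite{BPe}. Subharmonic functions are always taken upper semicontinuous.

\begin{lem}\label{stab}
Let $B$ be a ball, and let $z_n\in C^2(B)$ converge in $W^{1,1}(B)$ to a subharmonic function $Z$. Let $0<\kappa_n\le1$ and $0<\vep_n\to0$. Suppose that $\kappa_nz_n$ is bounded in $W^{1,p}(B)$ and that
\begin{equation}\label{zn}
\Delta z_n\le A\kappa_n^{q-1}|\nabla z_n|^q+\vep_n(1+z_n^+)\quad\hbox{in }B.
\end{equation}
Assume also that $q\le2$, or that $\kappa_n\to0$, or that $Z$ is continuous. Then $Z$ is continuous and coincides with $z_*(x):=\liminf_{n\to\infty,\,y\to x}z_n(y)$.
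\end{lem}

\begin{proof}
Fix $k\in\R$ and $\overline B_r(x_0)\subset B$ with $r\le1$. Put $\tau_n=\vep_n(1+|k|)$ and
$$w_n=k-z_n-\tau_n(r^2-|x-x_0|^2).$$
In $B_r(x_0)\cap\{w_n>0\}$ we have $z_n<k$. So there, for large $n$,
$$-\Delta w_n\le2^qA\kappa_n^{q-1}\big(|\nabla w_n|^q+(2\tau_n)^q\big)+(1-2N)\tau_n\le2^qA\kappa_n^{q-1}|\nabla w_n|^q .$$
Lemma \ref{domar} applies to $\hat w_n=\kappa_nr^{q'-2}w_n(x_0+r\,\cdot)$ and gives
\begin{equation}\label{loc}
\max_{\overline B_{r/2}(x_0)}w_n\le C\fint_{B_r(x_0)}\big(w_n^++r|\nabla w_n^+|\big),
\end{equation}
with $C$ independent of $n$. In particular, the $z_n$ are locally uniformly bounded from below, and so $Z$ is finite everywhere.

We show that $z_*(x_0)\ge Z(x_0)$. If $Z$ is continuous, take any $k<Z(x_0)$, and $r$ so small that $Z>k$ in $\overline B_r(x_0)$. The right side of \eqref{loc} tends to zero, hence $z_*(x_0)\ge k$.

In the other two cases take $k=Z(x_0)$. For small $r$ and $n\ge n(r)$, the functions $\hat w_n$ are bounded from above independently of $r$. By the second alternative in Lemma \ref{domar}, the constant in \eqref{loc} does not depend on $r$ either. Therefore
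$$Z(x_0)-z_*(x_0)\le C\fint_{B_r(x_0)}\big(|Z-k|+r|\nabla Z|\big)\le C\fint_{B_{2r}(x_0)}|Z-Z(x_0)| .$$
The last step is the standard interior estimate for subharmonic functions. The last average tends to zero with $r$, by upper semicontinuity and the mean value inequality.

The opposite inequality $z_*\le Z$ follows from $\inf_{B_r}z_n\le\fint_{B_r}z_n$. Since $z_*$ is lower semicontinuous, $Z$ is continuous.
\end{proof}

To remove the negative part of $f$ we add an auxiliary function, as in \cite{BP}.

\begin{lem}\label{aux}
Let $B$ be a ball, and let $g\ge0$ be Lipschitz with compact support in $\R^N$. There is a nonnegative $\varphi\in C^2(B)$ such that $\Phi=-\Delta\varphi$ satisfies, in $B$,
$$\Phi\ge2g,\qquad|\nabla\varphi|^q\le C\|g\|_{L^s}^{q-1}\Phi,\qquad\|\Phi\|_{L^s(B)}+\|\varphi\|_{L^s(B)}\le C\|g\|_{L^s},$$
where $C$ does not depend on $g$.
\end{lem}

\begin{proof}
We may assume $g\not\equiv0$. Take $1<t<s$ and $\Phi=2(M(g^t))^{1/t}$. This function is positive and locally Lipschitz, and $\|\Phi\|_{L^s}\le C\|g\|_{L^s}$. It satisfies $M\Phi\le C\Phi$ by the theorem of Coifman and Rochberg \cite{CR}. Let $\varphi=\Gamma*(\Phi\one_B)$. Since $N/s\le q'$, Hedberg's argument \cite{He} gives, for $x\in B$,
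$$|\nabla\varphi(x)|\le C\int_0^{2\,{\rm diam}B}\!\!\fint_{B_r(x)}\!\Phi\;dr\le C\int_0^\infty\min\{\Phi(x),\|g\|_{L^s}r^{-q'}\}\,dr=C\|g\|_{L^s}^{\frac1{q'}}\Phi(x)^{\frac1q}.$$
\end{proof}

We shall use the following estimate of Armstrong and Tran \cite[Theorem 3.1]{AT}, which goes back to \cite{L2} for classical solutions. Under \eqref{H}, any continuous viscosity solution of $-\Delta U+H(\nabla U)=0$ in $B_2$ is Lipschitz in $B_1$, with a constant depending only on $N,q,\Lambda$. By \eqref{scal}, continuous viscosity solutions in $\R^N$ are therefore constant.

\begin{lem}\label{liou}
Let $p\ge q$ satisfy \eqref{p}. Let $u_n\in C^2(\overline B_{R_n})$ solve \eqref{eq} with data $\la_n,H_n,f_n$, where $R_n\to\infty$, $\la_n\to0$ and $H_n$ satisfies \eqref{H}. Assume that
$$M_{R_n}(|\nabla u_n|^p)(0)\le1,\qquad M_{R_n}(|f_n|+\la_n|u_n|)(0)\to0,\qquad f_n^-\to0\ \hbox{ in }L^s_{loc}(\R^N).$$
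Then $\nabla u_n\to0$ in $L^q_{loc}(\R^N)$ and $M_1(\nabla u_n)(0)\to0$.
\end{lem}

\begin{proof}
It is enough to argue along subsequences. The equation gives $M_{R_n}(\Delta u_n)(0)\le C$. Let $c_n=\fint_{B_1}u_n$, so that $\la_nc_n\to0$. We may assume that $H_n\to H$ locally uniformly, that $u_n-c_n\to U$ in $W^{1,1}_{loc}$, and that the gradients converge a.e. By Fatou's lemma,
\begin{equation}\label{Usub}
\Delta U\ge H(\nabla U)\ge0\quad\hbox{in }\mathcal D'(\R^N).
\end{equation}
If $q>2$, then $U$ is H\"older continuous, by \eqref{cacc} and Morrey's theorem.

Fix a ball $B$. Choose Lipschitz, compactly supported $g_n\ge0$ such that $g_n\ge f_n^-$ in $B$ and $\|g_n\|_{L^s}\to0$. Let $\varphi_n$ and $\Phi_n$ be given by Lemma \ref{aux}, and set $z_n=u_n-c_n+\varphi_n$. Note that $\varphi_n\to0$ in $W^{1,qs}(B)$, and that $\min\{p,qs\}$ satisfies \eqref{p}. If $\vep_n\to0$ slowly enough, then
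$$H_n(\nabla u_n)-H_n(\nabla z_n)\le\vep_n|\nabla z_n|^q+C(\vep_n)|\nabla\varphi_n|^q\le\vep_n|\nabla z_n|^q+\tfrac12\Phi_n ,$$
and also $\la_nu_n\le\la_n(z_n+c_n)\le\vep_n(1+z_n^+)$. Since $-f_n\le\frac12\Phi_n$, we obtain
\begin{equation}\label{zsup}
\Delta z_n\le H_n(\nabla z_n)+\vep_n\big(1+z_n^++|\nabla z_n|^q\big)\quad\hbox{in }B.
\end{equation}
Lemma \ref{stab} with $\kappa_n=1$ shows that $U$ is continuous and is the lower half-relaxed limit of $z_n$. By \eqref{zsup}, $U$ is then a viscosity supersolution of $-\Delta U+H(\nabla U)=0$. By \eqref{Usub} and Jensen's inequality its mollifications are classical subsolutions, so $U$ is a viscosity subsolution too. Hence $U$ is constant.

It follows that $H_n(\nabla u_n)=\Delta u_n+f_n-\la_nu_n$ tends to zero in $\mathcal D'$. These functions are nonnegative, so this proves the first claim.

For the second, write $u_n$ in $B_{2\rho}$ as a harmonic function plus the Newtonian potential of $-\Delta u_n$. Since $\fint_{B_r}|x-y|^{1-N}dx\le C|y|^{1-N}$ for every $r$, we find
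$$M_\rho(\nabla u_n)(0)\le C\fint_{B_{2\rho}}|\nabla u_n|+C\rho\,M_{2\rho}(\Delta u_n)(0).$$
Together with the first claim, this gives $\limsup_nM_1(\nabla u_n)(0)\le C\rho$ for every $\rho\in(0,1)$.
\end{proof}

We can now prove the local form of our main estimate.

\begin{theo}\label{local}
Assume \eqref{H} and $\max\{1,m_*\}<m<\infty$. There are $\vep_0>0$ and $C$, depending only on $N,q,\Lambda,m,s$, with the following property. Let $u\in C^2(\overline B_R)$ solve \eqref{eq}, with
\begin{equation}\label{small}
\la R^2\le1,\qquad R^{\,q'-N/s}\|f^-\|_{L^s(B_R)}\le\vep_0 .
\end{equation}
Then
$$\|D^2u\|_{L^m(B_{R/2})}+\||\nabla u|^q\|_{L^m(B_{R/2})}\le C\Big(\|f\|_{L^m(B_R)}+\la\|u\|_{L^m(B_R)}+R^{\frac Nm-q'}\Big).$$
\end{theo}

\begin{proof}
By the assumption on $m$ we can fix $p$ with $\max\{q,(N-1)/q'\}<p<qm$. Let $F=|f|+\la|u|$. We claim that for every $\eta>0$ there are $\vep_0$ and $C_\eta$ such that
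\begin{equation}\label{point}
|\nabla u(x)|^q\le\eta\,\big(M_\rho(|\nabla u|^p)(x)\big)^{q/p}+C_\eta\big(M_\rho F(x)+\rho^{-q'}\big)
\end{equation}
whenever \eqref{small} holds in the ball $B_\rho(x)$.

If not, \eqref{point} fails at $x=0$ for solutions $u_n$ and radii $\rho_n$, with $C_\eta=n$ and $\vep_0=1/n$. Both \eqref{small} and \eqref{point} are invariant under \eqref{scal}, so we may normalize $M_{\rho_n}(|\nabla u_n|^p)(0)=1$. Then
$$\eta+n\big(M_{\rho_n}F_n(0)+\rho_n^{-q'}\big)<|\nabla u_n(0)|^q\le1 .$$
Thus $\rho_n\to\infty$, $\la_n\to0$ and $\|f_n^-\|_{L^s(B_{\rho_n})}\le1/n$. Lemma \ref{liou} gives $\nabla u_n(0)\to0$, a contradiction.

Since $q'\ge N/s$, condition \eqref{small} passes to every ball contained in $B_R$. Let $Y(r)=\||\nabla u|^q\|_{L^m(B_r)}$. The maximal operator is bounded in $L^m$ and in $L^{qm/p}$. So, for a fixed small $\eta$, \eqref{point} gives
$$Y(r)\le\tfrac12Y(r+\rho)+C\|F\|_{L^m(B_R)}+CR^{N/m}\rho^{-q'}\qquad(0<r<r+\rho\le R).$$
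By the usual iteration, $Y(3R/4)\le C(\|F\|_{L^m(B_R)}+R^{N/m-q'})$. The bound on $D^2u$ follows from the Calder\'on--Zygmund estimate, because $R^{-1}|\nabla u|\le|\nabla u|^q+R^{-q'}$.
\end{proof}

We recall a classical fact for $\la>0$ (see \cite{L1} for results of this kind). If $F(x,t)$ is bounded, Lipschitz and nonincreasing in $t$, then
\begin{equation}\label{class}
\la u-\Delta u+H(\nabla u)=F(x,u)\quad\hbox{has a solution }u\in C^2(\T).
\end{equation}
Indeed, comparison with translates gives a Lipschitz bound independent of $H$, so $H$ may be truncated.

\begin{proof}[Proof of Theorem \ref{main}(i) and Theorem \ref{exist}(i)]
If $u\in C^2(\T)$ and $f\ge0$, then $0\le u\le(\la-\Delta)^{-1}f$. So $\la\|u\|_{L^m}\le\|f\|_{L^m}$, and Theorem \ref{main}(i) follows from Theorem \ref{local}.

Let now $f$ be as in Theorem \ref{exist}(i), and take $s=\max\{m,N/q'\}$. Let $\eta_n$ be standard mollifiers, and let $u_n\in C^2(\T)$ be the solution with datum $f_n=f*\eta_n$. If $v\in W^{1,q}$ is a subsolution for $f$, then $v*\eta_n$ is a subsolution for $f_n$, by convexity. Hence
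\begin{equation}\label{above}
v*\eta_n\le u_n\le(\la-\Delta)^{-1}f_n .
\end{equation}

There is a subsolution in $L^s$. To see this, write $f^-\le K+g$ with $g\ge0$ and $\|g\|_{L^s}$ small. Define $\Phi$ as in Lemma \ref{aux}, and let $\varphi=(\la-\Delta)^{-1}\Phi$. The computation in that lemma gives $H(-\nabla\varphi)\le\Phi/2$, so $-\varphi-K/\la$ is a subsolution.

Therefore $u_n$ is bounded in $L^m$. Moreover \eqref{small} holds for $f_n$ in all balls of a small radius independent of $n$. By Theorem \ref{local}, $D^2u_n$ and $|\nabla u_n|^q$ are bounded in $L^m$. Since $m>1$, a subsequence converges strongly in $W^{1,q}$ to a solution $u$ with the stated regularity. By \eqref{above}, $u$ lies above every subsolution. Clearly only one solution can have this property.
\end{proof}

\subsection{Comments and extensions}

\noindent{\bf 1. A pointwise estimate and data in $L^1$.}

When $N<1+q+q'$, the choice $p=q$ is allowed in \eqref{p}. A second blow-up then removes the first term on the right of \eqref{point}.

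\begin{theo}\label{pw}
Assume \eqref{H} and $N<1+q+q'$. If $u\in C^2(\overline B_{2R})$ solves \eqref{eq} and $\la R^2\le1$, then
$$M_R(|\nabla u|^q)(0)\le C\Big(M_{2R}(|f|+\la|u|)(0)+\|f^-\|_{L^\infty(B_{2R})}+R^{-q'}\Big),$$
where $C=C(N,q,\Lambda)$.
\end{theo}

\begin{proof}
Otherwise, after scaling, there are solutions $u_n$ for which the left side equals $1$ and the bracket on the right tends to zero. Lemma \ref{liou} applies with $p=q$. Choose $r_n\le R_n$ such that
\begin{equation}\label{half}
\fint_{B_{r_n}}|\nabla u_n|^q\ge\tfrac12 .
\end{equation}
The radii $r_n$ are bounded, by \eqref{cacc}. Hence $r_n\to0$, by Lemma \ref{liou}.

The functions $\nu_n(y)=(\Delta u_n)(r_ny)$ are bounded in $L^1(B_4)$, and $\nu_n^-\to0$ in $L^1(B_4)$. So a subsequence of $z_n=-\Gamma*(\nu_n\one_{B_4})$ converges in $W^{1,1}(B_4)$ to a subharmonic function $Z$. Write
$$u_n(r_ny)=r_nh_n(y)+r_n^2z_n(y),\qquad(\nabla u_n)(r_ny)=\nabla h_n(y)+r_n\nabla z_n(y),$$
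where $h_n$ is harmonic in $B_4$. Since $M_1(\nabla u_n)(0)$ and $M_1(\la_nu_n)(0)$ tend to zero, both $\nabla h_n$ and $\la_nr_nh_n$ tend to zero in $L^1(B_4)$, hence uniformly in $B_3$. Thus $r_n\nabla z_n$ is bounded in $L^q(B_3)$, and the equation gives
$$\Delta z_n\le Cr_n^q|\nabla z_n|^q+\vep_n(1+z_n^+)\quad\hbox{in }B_3,\qquad\vep_n\to0 .$$
We apply Lemma \ref{stab} with $\kappa_n=r_n^{q'}$ and $p=q$. It shows that $Z$ is a continuous viscosity supersolution of $-\Delta Z=0$, so $Z$ is harmonic. Therefore $\nu_n\to0$ in $\mathcal D'(B_3)$. By the equation, $\fint_{B_{r_n}}H_n(\nabla u_n)\to0$, which contradicts \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(ii)]
Define $f_n$ and $u_n$ as before. Then $\la u_n\ge-\|f^-\|_{L^\infty}$. Integrating the equation, we see that $u_n$ is bounded in $W^{1,q}$ and $\Delta u_n$ is bounded in $L^1$. So a subsequence converges in $W^{1,1}$.

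Let $G_n=|\nabla u_n|^q$ and $F_n=1+|f_n|+\la|u_n|$. The $F_n$ are equi-integrable. Theorem \ref{pw} and the bound on $\|G_n\|_{L^1}$ give $MG_n\le C\,MF_n$ in $\T$. For large $t$, Stein's reverse weak type inequality \cite{St} and the direct one yield
$$\int_{\{G_n>t\}}G_n\le Ct\,|\{MG_n>t/C\}|\le C'\int_{\{F_n>t/C'\}}F_n .$$
Hence the $G_n$ are equi-integrable, and the subsequence converges strongly in $W^{1,q}$. We conclude by \eqref{above}.
\end{proof}

\noindent{\bf 2. Data of arbitrary sign.}

If $m>\max\{1,N/q'\}$ we may take $s=m$. Then \eqref{small} holds for a radius depending only on $\la$ and $\|f\|_{L^m}$, and Theorem \ref{local} gives another proof of Lions' conjecture. If $m=N/q'>1$, the radius depends on the modulus of equi-integrability of $(f^-)^m$. Thus the equi-integrability assumed in \cite{G1,CGL,K} is needed for $f^-$ only.

\vskip1em
\noindent{\bf 3. Mean field games.}

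Let $H\in C^1$ satisfy \eqref{H}, let $V$ be bounded and let $\alpha>0$. Consider a classical solution $(u,\varrho,c)$ in $\T$ of
$$c-\Delta u+H(\nabla u)=\varrho^\alpha+V,\qquad\Delta\varrho+{\rm div}(\varrho\,DH(\nabla u))=0,\qquad\varrho\ge0,\quad\int\varrho=1 .$$
Testing the first equation with $\varrho-1$ and the second with $u$ gives $\int(\varrho^\alpha+V)(\varrho-1)\le0$. Moreover $\inf V\le c\le\int(\varrho^\alpha+V)$. So $\varrho^\alpha+V-c$ is bounded from below and bounded in $L^{1+1/\alpha}$. If $N\le1+q+q'$, Theorem \ref{local} gives an a priori bound for $D^2u$ and $|\nabla u|^q$ in $L^{1+1/\alpha}$, for every $\alpha>0$.

\section{The case $m\le\frac{N-1}{qq'}$}

We now prove Theorem \ref{main}(ii). We place many wells of type \eqref{well} on a plateau and drain them through a tree of thin channels. This gives a supersolution. We then squeeze a classical solution just below it.

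Let $1<m\le m_*$, and set
$$p=qm,\qquad\sigma=N-q'm,\qquad\F[v]=-\Delta v+|\nabla v|^q .$$
The assumption reads $pq'\le N-1$. Since $pq'=p+q'm$, it gives $\sigma\ge p+1$. It also gives $q'<N$, and therefore $p(N-1)>N$. Unless otherwise indicated, constants depend only on $N,q,m,\la$. We fix an integer $b\ge\max\{8,2^q\}$, and we set
$$\beta=2b,\qquad T=\frac{3^qN}{q-1},\qquad\vartheta=\frac{b^{-q}}T .$$
Supersolutions are understood in the viscosity sense. For $C^{1,1}$ functions this amounts to the inequality holding a.e.

\begin{lem}\label{chan}
Let $\ell,D>0$ be such that $\delta:=(\ell/D)^{q-1}\le\vartheta\ell/2$. Let $|x'-x|\le\ell$, and let $d$ be the distance to the segment $[x,x']$. There is $\omega\in C^{1,1}(\R^N)$ such that $\F[\omega]\ge0$ outside $\overline B_{T\delta}(x')$ and
\begin{equation}\label{wall}
-3D+\frac{\vartheta D}{2\delta}\,d\ \le\ \omega\ \le\ -D+\frac{2\vartheta D}\delta\,d\qquad\hbox{in }\R^N.
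\end{equation}
\end{lem}

\begin{proof}
The solution of $N\psi'=3^{-q}(1+\psi)^q$, $\psi(0)=0$, is convex and blows up at $t=T$. Let $P=\vartheta\ell/\delta\ge2$. Let $\psi_P=\min\{\psi,P\}$, extended by $P$ for $t\ge T$, and let $\Psi(t)=\int_0^t\psi_P$. By the convexity of $\psi$,
$$\psi_P'+(N-1)\frac{\psi_P}t\le3^{-q}(1+\psi_P)^q\quad\hbox{for a.e. }t>0.$$
Let $L=D/\ell$, so that $L/\delta=L^q$. Let $e$ be a unit vector with $x'-x=|x'-x|e$, and define
$$\omega(y)=-D-L\,e\cdot(y-x)+L\delta\,\Psi(d(y)/\delta).$$
Since $\Delta d\le(N-1)/d$, we have $\Delta\omega\le3^{-q}L^q(1+\psi_P)^q$. On the other hand,
$$|\nabla\omega|=L\,|\psi_P\nabla d-e|\ge\tfrac13L(1+\psi_P)$$
wherever $e\cdot\nabla d\le0$ or $\psi_P\ge2$. One of these two conditions holds outside $\overline B_{T\delta}(x')$, so $\F[\omega]\ge0$ there.

Finally, $P(t-T)\le\Psi(t)\le Pt$ and $-Ld\le L\,e\cdot(y-x)\le D+Ld$. Since $2L\le LP=\vartheta D/\delta$ and $\vartheta T\le1$, we obtain \eqref{wall}.
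\end{proof}

We call $\omega$ a {\sl channel} from $x$ to $x'$, of length $\ell$, depth $D$ and width $\delta$. The case $x=x'$ is allowed. Its {\sl tube} is the set $\{d<12\delta/\vartheta\}$, whose measure is at most $C\ell\delta^{N-1}$. Let $g$ be $D/\delta$ times the characteristic function of the tube. Since $D=\ell\delta^{1-q'}$ and $\delta\le\ell$,
\begin{equation}\label{cost}
\|g\|_{L^p}^p\le C\ell^{p+1}\delta^{N-1-pq'}\le C\ell^\sigma .
\end{equation}
Choose a smooth $\chi\ge0$, supported in the tube and equal to $3D$ on $\{d\le6\delta/\vartheta\}$, such that
\begin{equation}\label{chi}
|\nabla\chi|\le Cg,\qquad|\Delta\chi|\le Cg/\delta\le Cg^q .
\end{equation}
By \eqref{wall} we have $\omega\ge-\chi$ in $\R^N$.

\begin{lem}\label{land}
For every small $\vep>0$ there is $K>1$ such that the following holds for a sequence of values $S\to\infty$, with $J=(S/4K)^N$. There are a smooth function $\underline v$ and a Lipschitz function $\overline v\ge\max\{\underline v,0\}$ in $\R^N$ such that:

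(i) $\F[\overline v]\ge0$ in $\R^N$;

(ii) $\int|\F[\underline v]|^m\le C\vep J$ and $\int|\nabla\underline v|^p\le CJ$;

(iii) every $C^1$ function $v$ with $\underline v-\vep\le v\le\overline v$ in $Q=[-\frac S2,\frac S2]^N$ satisfies $\int_Q|\nabla v|^p\ge J/C$;

(iv) $\underline v=\overline v=\gamma_S|y|^{2-N}$ for $|y|\ge CS$, where $0<\gamma_S\le S^{N-1}$.
\end{lem}

\begin{proof}
We choose, in this order, large integers $j_0<j_1$ and $\nu$, a large number $D_0$, and a large integer $n$. Put $K=\beta^{j_0}/4$ and $S=\beta^n$. For $j\le n$, let $\mathcal Q_j$ be the subdivision of $Q$ into cubes of side $\beta^j$. Let $X$ be the set of the $J$ centres of the cubes of $\mathcal Q_{j_0}$.

\smallskip
{\it Step 1: the tree.} The channels are arranged in generations $i=0,1,\dots$ Those of generation $i$ have depth $D_i=b^iD_0$, length $\ell_i$ and width $\delta_i$.
\begin{itemize}
\item[(a)] The first $I=\beta^{j_1+\nu}$ generations have length $\tau=\sqrt N\beta^{-\nu}\le1$. For each $x\in X$, we cut into $I$ equal parts the segment from $x$ to the centre of the cube of $\mathcal Q_{j_1}$ containing $x$. Each generation has a channel along the corresponding part.
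\item[(b)] Next comes one generation of length $\sqrt N\beta^j$ for each $j=1-\nu,\dots,n$. Its channels go from the centre of each cube of $\mathcal Q_{\max\{j-1,j_1\}}$ to the centre of the cube of $\mathcal Q_{\max\{j,j_1\}}$ containing it.
\item[(c)] The last generation is a single channel, of length $\ell_*=\sqrt N\beta S$ and depth denoted by $D_*$. It goes from $0$ to a point $x_*$ with $|x_*|=\ell_*$.
\end{itemize}
Every channel except the last ends where a channel of the next generation begins. The ratio $\delta_i/\ell_i=\ell_i^{q-2}D_i^{1-q}$ is multiplied at each step by $b^{1-q}$ or by $2^{q-2}/b$, so it decreases geometrically. Moreover $\delta_0/\tau\to0$ as $D_0\to\infty$. Hence Lemma \ref{chan} applies to all the channels.

Let $G$ be the sum of the functions $g$ over all channels. The tubes in (a) stay inside their own cube of $\mathcal Q_{j_1}$. Each such cube contains at most $C(j_1)/\tau$ of them, and $\|g\|_{L^p}\le C\tau^{1+1/p}$ for each, by \eqref{cost}. In (b) and (c) the tubes of one generation have bounded overlap, and their number is at most $CS^N\beta^{-N\max\{j,j_1\}}$, with $j=n+1$ in (c). We sum over the generations, using \eqref{cost} and $0<\sigma<N$. This gives
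$$\|G\|_{L^p}\le\Big(C(j_1)\,\tau^{1/p}+C\beta^{-j_1(N-\sigma)/p}\Big)S^{N/p}.$$
The tubes of generation $i$ have total measure at most $CS^N(\delta_i/\ell_i)^{N-1}$. So the union $\mathcal U$ of all the tubes has measure at most $CS^N(\delta_0/\tau)^{N-1}$. Given $K$, we can therefore choose $j_1$, then $\nu$, then $D_0$, so that for all $n$
\begin{equation}\label{thin}
\|G\|_{L^p}^p\le\vep^qJ,\qquad|\mathcal U|\le\vep J .
\end{equation}

\smallskip
{\it Step 2: the wells.} Let $\gamma=(N-1)(q-1)-1>0$. For a radial function $W$ with $W'(r)=r^{1-N}z(r)$ and $z\ge0$, we have
$$\F[W]=r^{1-N}\big(r^{-\gamma-1}z^q-z'\big).$$
This vanishes for the bounded increasing function
$$z_0(r)=\Big(\frac{q-1}\gamma\,(1+r^{-\gamma})\Big)^{-\frac1{q-1}},$$
and $r^{1-N}z_0\le C\min\{r^{1-q'},r^{1-N}\}$.

We modify $z_0$ outside $[\delta_0,K]$. Near the origin we multiply it by a cutoff at scale $\delta_0$ which vanishes for $r\le\delta_0/2$. On $[K,2K]$ we first slow down its growth and then let it decrease to zero, so that $-C/K\le z'\le r^{-\gamma-1}z^q$. This gives a smooth $z$ with $0\le z\le z_0$. Let $W\le0$ be the corresponding function supported in $\overline B_{2K}$. Then $\F[W]\ge0$ outside $B_{\delta_0}$, and
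$$\int|\nabla W|^p\le C,\qquad\int|\F[W]|^m\le C\big(\delta_0^\sigma+K^{N(1-m)}\big)\le\vep,$$
provided $K$ and $D_0$ are large. This determines $j_0$. Also $\sup|W|=o(\delta_0^{1-q'})$ as $\delta_0\to0$, while $D_0=\tau\delta_0^{1-q'}$. So we may assume that $W\ge-D_0/2$.

\smallskip
{\it Step 3: the plateau.} Let $h_0$ be a radial mollification of $\min\{1,|y|^{2-N}\}$ at scale $\frac12$. It is superharmonic, equal to $1$ in $B_{1/2}$ and equal to $|y|^{2-N}$ outside $B_2$. Define
$$h(y)=4D_*\Big(h_0\Big(\frac y{\sqrt NS}\Big)-1\Big),\qquad a(y)=h(y)+\sum_{x\in X}W(y-x).$$
The function $h$ vanishes in $Q$, so the terms of this sum do not overlap. Hence $-4D_*\le a\le0$, and $\F[a]\ge0$ outside the balls $B_{\delta_0}(x)$, $x\in X$.

The ratio $D_i/\ell_i$ is halved at each step of (b), so $D_*/S\to0$ as $n\to\infty$. Thus $\int(|\nabla h|^p+|\Delta h|^m)=o(S^N)$. For large $n$ we get
\begin{equation}\label{amb}
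\int|\F[a]|^m\le2\vep J,\qquad\int|\nabla a|^p\le CJ .
\end{equation}

\smallskip
{\it Step 4: conclusion.} Taking the minimum and the sum over all channels, set
$$\overline v=4D_*+\min\{a,\ \min\omega\},\qquad\underline v=4D_*+a-\sum\chi .$$
Since $-4D_*\le a\le0$ and $\omega\ge\max\{-\chi,-3D_*\}$, we have $\overline v\ge\max\{\underline v,0\}$. Property (iv) holds with $\gamma_S=4D_*(\sqrt NS)^{N-2}$.

To prove (i), it is enough to check that no function attains the minimum on the closed balls where it may fail to be a supersolution. We use \eqref{wall} in each case.
\begin{itemize}
\item On $\overline B_{\delta_0}(x)$, $x\in X$, the channel of generation $0$ starting at $x$ is at most $-(1-2\vartheta)D_0<-D_0/2\le a$.
\item Let a channel of generation $i$, other than the last, end at $x'$. It is at least $-3D_i$. Since $\delta_i\le b^{q-1}\delta_{i+1}$, on $\overline B_{T\delta_i}(x')$ the next channel is at most $-bD_i(1-2\vartheta Tb^{q-1})=-(b-2)D_i<-3D_i$.
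\item The last channel is at least $-3D_*$. On its exceptional ball we have $|y|\ge\ell_*/2\ge8\sqrt NS$, so $a\le-\frac72D_*$ there.
\end{itemize}

By \eqref{chi} we have $|\nabla\underline v-\nabla a|\le CG$ and
$$|\F[\underline v]-\F[a]|\le C\big(G^q+|\nabla a|^{q-1}G\big).$$
So (ii) follows from \eqref{thin}, \eqref{amb} and H\"older's inequality.

Finally, let $v$ be as in (iii). Outside $\mathcal U$ we have $|v-a-4D_*|\le\vep$. By \eqref{thin}, at least $J/2$ points $x\in X$ satisfy $|\mathcal U\cap B_1(x)|\le2\vep$. In $B_1(x)\setminus B_{1/2}(x)$, up to a translation and an additive constant, $a$ is a fixed nonconstant function determined by $z_0$. So, for small $\vep$ and for these points,
$$\inf_{k\in\R}\|v-k\|_{L^1(B_1(x))}\ge1/C .$$
Poincar\'e's inequality in each of these balls gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\vep$, take $S$ large as in Lemma \ref{land}, and define $r$ by $\vep Jr^\sigma=1$. Since $\sigma<N$, we have $rS\to0$ as $S\to\infty$. We also have $\gamma_Sr^{N-q'}\le S^{N-1}r^\sigma\to0$.

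Let $\zeta\in C_c^\infty(B_{1/3})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/4}$. Define on $\T$
$$\overline u(x)=\frac1\la+\zeta(x)\,r^{2-q'}\,\overline v(x/r),\qquad\underline u(x)=\frac1\la+\zeta(x)\,r^{2-q'}\,\underline v(x/r).$$
By (iv), outside $B_{CrS}$ both functions equal $1/\la+\gamma_Sr^{N-q'}\zeta|x|^{2-N}$. So they converge smoothly to $1/\la$ away from the origin. Together with (i) and $\overline v\ge0$, this gives
$$\la\overline u+\F[\overline u]\ge0\quad\hbox{in }\T$$
for large $S$. The scaling multiplies the integrals in (ii) and (iii) by $r^\sigma$. Hence $\|\F[\underline u]\|_{L^m}\le C$. Also $\underline u$ is bounded in $W^{1,p}$ for fixed $\vep$, so it tends to $1/\la$ in $L^m$. For large $S$, the Lipschitz function $F=(\la\underline u+\F[\underline u])^+$ therefore satisfies $\|F\|_{L^m}\le C$, with $C$ independent of $\vep$.

Let $\eta=\vep r^{2-q'}$. By \eqref{class} there is $u\in C^2(\T)$ such that
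$$\la u+\F[u]=f:=F\,\min\Big\{1,\frac{(\underline u-u)^+}\eta\Big\}.$$
For this equation $\underline u-\eta$ is a subsolution and $\overline u$ is a supersolution. So $\underline u-\eta\le u\le\overline u$. By (iii) we conclude that
$$f\ge0,\qquad\|f\|_{L^m}\le C,\qquad\int_{\T}|\nabla u|^{qm}\ge\frac{Jr^\sigma}C=\frac1{C\vep}\,.$$
It remains to let $\vep\to0$.
\end{proof}

\subsection{Comments and remarks}

\noindent{\bf 1. The dimension in Theorem \ref{pw}.}

The pointwise estimate implies \eqref{MR} for $f\ge0$ and every $m>1$. By Theorem \ref{main}(ii), it is therefore false when $N>1+q+q'$.

\vskip1em
\noindent{\bf 2. Limits of approximations need not be unique.}

The solution in Theorem \ref{exist} is singled out by maximality, and it is reached by mollifying $f$. Truncating $f$ may lead to a different strong solution.

Let $2<q<N$ and $\max\{1,m_*\}<m<N/q$. Consider the cones $\mathcal C^\pm=\{x\in B_{1/4}:\pm x_N>|x|/2\}$. Let $v$ be smooth in $\T\setminus\{0\}$ and homogeneous of degree zero in $B_{1/4}$, with $v=1$ in $\mathcal C^+$ and $v=0$ in $\mathcal C^-$. For $A>0$ put $f=(\la Av+\F[Av])^+$. Then $f=O(|x|^{-q})$, so $f\in L^m$. Since $Av$ is a subsolution, the maximal solution $u$ satisfies $u\ge A$ in $\mathcal C^+$.

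Let $u_k$ be the maximal solution with datum $\min\{f,k\}$. These functions are nonnegative and of class $C^1$. They increase with $k$ and inherit the bound of Theorem \ref{main}(i). So they converge to a solution $\tilde u\in W^{2,m}$ with datum $f$.

We have $f=0$ in $\mathcal C^-$ and $f=\la A$ in $\mathcal C^+$. The test function used for \eqref{cacc} bounds the integral of $u_k$ over a fixed ball in $\mathcal C^-$, independently of $k$ and $A$. By \eqref{cacc} and Morrey's theorem, the oscillation of $u_k$ on a ball $B_r(x)$ is at most $Cr^{2-q'}$ if $B_{4r}(x)\subset\mathcal C^-$, and at most $C(A)r^{2-q'}$ if $B_{4r}(x)\subset\mathcal C^+$. We sum these bounds along the axis and use the continuity of $u_k$ at the origin. This gives
$$\tilde u(x)\le C+C(A)|x|^{2-q'}$$
in a smaller cone inside $\mathcal C^+$, with $C$ independent of $A$. Hence $\tilde u\ne u$ for large $A$.

\vskip1em
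\noindent{\bf 3. Open questions.}

For $q>2$ and $m\le m_*$, Theorem \ref{main}(ii) rules out the estimate, but it does not decide whether weak solutions exist. We have also left aside estimates up to a boundary, and the measurable diffusion matrices considered in \cite{BP}.

\end{document}
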